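\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X}
\newcommand{\V}{\mathcal V}
\newcommand{\dt}{\mathrm d_T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Der}{Der}

\title{Lifts of Poisson and Related Structures to Natural Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tangent lift $\dt$ of multivector fields preserves the Schouten bracket. We show that every natural bundle of order $r$ carries such a lift once it is multiplied by the bundle of tangent vectors of order $r+1$. Without this factor, we decide the existence of a lift for all bundles of first order and all Weil bundles. One pointwise criterion governs these cases, and we show that it fails in order two. We also find all natural lifts of Poisson structures to Weil bundles, assuming neither linearity, nor continuity, nor finite order.
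\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The complete lift of vector fields from a manifold $M$ to $TM$ extends to a map $\dt$ on multivector fields of all degrees. The main theorem of Grabowski and Urba\'nski (\cite[Theorem 2.5]{GU}) says that $\dt$ is a homomorphism for the Schouten bracket. This identity produces the tangent Poisson structure (\cite{Co}) and shows that lifts of Hamiltonian vector fields are Hamiltonian. Vector fields, however, have a complete lift to every natural bundle $FM$ (\cite{KMS}). An extension of that lift to a homomorphism of Schouten algebras will be called a \emph{Schouten lift}.

Later work on the subject deals mostly with Weil bundles $T^AM$. Shurygin \cite{Sh} constructed a Schouten lift whenever $A$ is a Frobenius algebra. The case of higher tangent bundles is treated in \cite{GGR}, and a version for local polyvector fields in \cite{CMS}. For arbitrary $A$, D\k{e}becki classified the \emph{linear} natural lifts of multivector fields \cite{De1} and the canonical tensor fields on $T^AM$ \cite{De3}. He also computed the brackets of linear lifts and obtained lifts of Poisson structures from them \cite{De2}. A related lift to duals of first jet bundles is given in \cite{GM}. Here we pose the problem for all natural bundles, and we look for conditions which are both necessary and sufficient.

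In Section 1 we find a pointwise obstruction, whose vanishing we call admissibility. Section 2 contains our generalization of the theorem of \cite{GU}. Let $T^{(k)}M$ be the vector bundle of tangent vectors of order $k$. For \emph{every} natural bundle $F$ of order $r$ there is a Schouten lift to $FM\times_MT^{(r+1)}M$, and we determine exactly which $k$ can replace $r+1$ in the construction (Theorem 2.2). The case $FM=M$, $r=0$ is $\dt$.

In Section 3 we prove that admissibility is sufficient for every natural bundle of first order (Theorem 3.2), and that the lift is then determined by its values on functions if $\dim M\ge4$ (Theorem 3.3). Up to summands of density type, $TM$ is the only tensor bundle with a Schouten lift. In Section 4 we prove the converse of Shurygin's theorem: a Schouten lift to $T^AM$ exists only if $A$ is Frobenius, and it is then one of his lifts (Theorem 4.1).

In Section 5 we consider lifts defined on Poisson structures alone, subject to no condition except naturality. For $\dim M\ge3$, those with Poisson values correspond to pairs formed by a symmetric module map $A^*\to A$ and a solution of the classical Yang--Baxter equation in the Lie algebra of derivations preserving it. The case of surfaces is settled as well (Theorems 5.1 and 5.2).

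These results suggest that admissibility is sufficient for all natural bundles. In Section 6 we disprove this with a vector bundle of order two (Theorem 6.1).

\section{Geometric preliminaries}

In this section we define Schouten lifts, derive the obstruction, and show that locality is automatic. Manifolds are smooth and second countable. Throughout, $M$ is connected and $m=\dim M\ge2$.

Let $\X^p(M)$ be the space of $p$-vector fields, with $\X^0(M)=C^\infty(M)$. We regard $X\in\X^p(M)$ as a skew multiderivation $X(f_1,\dots,f_p)$ and write $X_{f_1\dots f_j}=X(f_1,\dots,f_j,\cdot,\dots,\cdot)$. For the Schouten bracket, $[X,\cdot]$ is a derivation of degree $p-1$ of the wedge product, $[f,X]=-X_f$, and $[Z,X]$ is the Lie derivative if $Z$ is a vector field. For $Y\in\X^q(M)$,
\begin{equation}\label{NR}
[X,Y](f_1,\dots,f_{p+q-1})=\sum_{|I|=q}\pm X(Y(f_I),f_{I'})+\sum_{|I|=p}\pm Y(X(f_I),f_{I'}),
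\end{equation}
where $I'$ is the complement of $I$ and the signs depend only on $p,q,I$. On $\R^m$, if $\partial_1G=g$ and $p\ge2$, then
\begin{equation}\label{gen}
g\,\partial_1\wedge\dots\wedge\partial_p=-[G\partial_1,\ \partial_1\wedge\dots\wedge\partial_p]
=[\partial_1\wedge\partial_2,\ G\,\partial_1\wedge\partial_3\wedge\dots\wedge\partial_p].
\end{equation}

Let $N$ be a manifold with a Lie algebra homomorphism $\X^1(M)\to\X^1(N)$, $Z\mapsto Z^N$. The main example is a natural bundle $N=FM$ of order (at most) $r$, with the complete lift $Z^F$ obtained by lifting flows. For $y\in F_xM$, the vector $Z^F(y)$ depends linearly on the jet $j^r_xZ$.

\begin{definition}
A \emph{Schouten lift} to $N$ is an $\R$-linear, degree preserving map $L\colon\X^\bullet(M)\to\X^\bullet(N)$ such that
\[
[LX,LY]=L[X,Y]\ \text{ for all }X,Y,\qquad LZ=Z^N\ \text{ for }Z\in\X^1(M).
\]
A \emph{lift of functions} is a linear map $\ell\colon C^\infty(M)\to C^\infty(N)$ with $\ell(Zf)=Z^N(\ell f)$. It is \emph{admissible} if, for all $y\in N$ and $f\in C^\infty(M)$,
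\[
d_y(\ell f)=0\quad\Longrightarrow\quad(\Lambda_f)^N(y)=0\ \text{ for every }\Lambda\in\X^2(M).
\]
\end{definition}

\begin{proposition}
The restriction of a Schouten lift to functions is an admissible lift of functions.
\end{proposition}

\begin{proof}
We have $L(Zf)=Z^N(Lf)$ and $(\Lambda_f)^N=L(\Lambda_f)=(L\Lambda)_{Lf}$.
\end{proof}

Call a linear map $L$ \emph{equivariant} if $[Z^N,LX]=L[Z,X]$ for all vector fields $Z$. Schouten lifts and lifts of functions are equivariant. The next statement is in the spirit of \cite{Sl}.

\begin{proposition}
Let $F$ have order $r$ and let $L\colon\X^p(M)\to\X^p(FM)$ be equivariant. For $y\in F_xM$, the value $LX(y)$ depends only on $j^{r+1}_xX$, and only on $j^r_xX$ if $p=0$.
\end{proposition}

\begin{proof}
Let $g_a$ be the components of an embedding of $M$ in a Euclidean space, and $Y_a$ their gradients in the induced metric. Then $\sum Y_a\otimes dg_a$ is the identity of $TM$. Summing the identity $[Z,gX]-[gZ,X]=Z(g)X+Z\wedge X_g$ over $Z=\chi Y_a$, $g=g_a$, we obtain
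\begin{equation}\label{loc}
(m+p)\,\chi X=\sum_a\bigl([\chi Y_a,g_aX]-[\chi g_aY_a,X]\bigr),\qquad\chi\in C^\infty(M).
\end{equation}
If $j^{r+1}_x\chi=0$, the lifts of $\chi Y_a$ and $\chi g_aY_a$ vanish at $y$ together with their first derivatives. Hence $L(\chi X)(y)=0$. Every field with zero $(r+1)$-jet at $x$ is a finite sum of such products $\chi X$. For $p=0$ take $X=1$; then only the values of these lifts at $y$ occur.
\end{proof}

Thus lifts can be restricted to charts $\R^m\subset M$. The normalization $LZ=Z^F$ excludes no nonzero equivariant homomorphism:

\begin{proposition}
Let $FM$ be connected. A nonzero equivariant map $L\colon\X^\bullet(M)\to\X^\bullet(FM)$ which preserves degrees and brackets is a Schouten lift.
\end{proposition}

\begin{proof}
The maps $L_1Z=LZ$ and $L_2Z=Z^F-LZ$ are homomorphisms on $\X^1(M)$ with commuting images. For $y\in F_xM$, the subalgebra $\mathfrak h_i(y)=\{Z:L_iZ(y)=0\}$ contains all fields with zero $(r+1)$-jet at $x$. If it contains some $Z$ with $Z(x)\ne0$, then applying $\operatorname{ad}_Z^{r+2}$ to those fields produces every germ at $x$, so $\mathfrak h_i(y)=\X^1(M)$. Consequently a proper $\mathfrak h_i(y)$ determines $x$ as its only common zero.

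Now $\mathfrak h_1(y)$ is constant along the integral curves of each $L_2Z$. If it is proper, all $L_2Z(y)$ are therefore vertical. The same holds with the indices exchanged. Since the vectors $Z^F(y)$ are not all vertical, exactly one of $\mathfrak h_1(y),\mathfrak h_2(y)$ is proper. Properness is an open condition, so $L_1=0$ or $L_2=0$. In the first case \eqref{loc} with $\chi=1$ gives $L=0$.
\end{proof}

\section{Construction of Schouten lifts}

We first prove an extension theorem and then apply it to arbitrary natural bundles. The defining formulas are modelled on the description of linear multivector fields by multiderivations (\cite{GM,CM}).

\begin{theorem}
Let $\ell$ be a lift of functions to $N$. Let $\V\subset TN$ be an involutive subbundle, invariant under all $Z^N$, such that for every $y\in N$:
\begin{enumerate}
\item[(a)] every element of $\V_y^*$ is the restriction of some $d_y(\ell f)$;
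\item[(b)] if $d_y(\ell f)$ vanishes on $\V_y$, then $(\Lambda_f)^N(y)\in\V_y$ for all $\Lambda\in\X^2(M)$.
\end{enumerate}
Then $\ell$ extends to a unique Schouten lift $L$ such that $LX$ vanishes whenever two of its arguments are local first integrals of $\V$.
\end{theorem}

\begin{proof}
A Schouten lift extending $\ell$ satisfies
\begin{equation}\label{def}
LX(\ell f_1,\dots,\ell f_{p-1},h)=(X_{f_1\dots f_{p-1}})^Nh,\qquad h\in C^\infty(N).
\end{equation}
Let $\V_y^\circ$ be the annihilator of $\V_y$. By (a), the map
\[
C^\infty(M)\oplus\V_y^\circ\to T^*_yN,\qquad(f,\beta)\mapsto d_y(\ell f)+\beta,
\]
is onto. This proves uniqueness.

For existence, let $p\ge1$. Define a skew $p$-linear form $\hat X$ on $C^\infty(M)\oplus\V_y^\circ$ by
\begin{align*}
\hat X(f_1,\dots,f_p)&=\ell\bigl(X(f_1,\dots,f_p)\bigr)(y),\\
\hat X(f_1,\dots,f_{p-1},\beta)&=\bigl\langle\beta,(X_{f_1\dots f_{p-1}})^N(y)\bigr\rangle,
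\end{align*}
and by $\hat X=0$ if two arguments lie in $\V_y^\circ$. The kernel of the above map consists of the pairs $\kappa=(f,-d_y(\ell f))$ with $d_y(\ell f)\in\V_y^\circ$. We have $\hat X(f_1,\dots,f_{p-1},\kappa)=0$ because $\ell$ is a lift of functions. With $\Lambda=X_{f_1\dots f_{p-2}}$, condition (b) gives
\[
\hat X(f_1,\dots,f_{p-2},\kappa,\beta)=\langle\beta,(\Lambda_f)^N(y)\rangle=0.
\]
The remaining values involving $\kappa$ vanish by definition. Hence $\hat X$ descends to an element $LX(y)\in\bigwedge^pT_yN$. The field $LX$ is smooth, since its components are smooth in coordinates chosen among the functions $\ell f$ and first integrals of $\V$. It satisfies \eqref{def}. Put $Lf=\ell f$. By construction $LZ=Z^N$ and $(LX)_{\ell f}=L(X_f)$.

We show that $E(X,Y)=[LX,LY]-L[X,Y]$ vanishes, by induction on the sum of the degrees $p,q$. This is already known if $pq=0$ or $p=q=1$. Otherwise $E(X,Y)$ has degree at least two. The Jacobi identity and the induction hypothesis give
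\[
[\ell f,E(X,Y)]=E([f,X],Y)\pm E(X,[f,Y])=0.
\]
It remains to evaluate $E(X,Y)$ on first integrals alone. The value of $L[X,Y]$ is zero. In each term of \eqref{NR} for $[LX,LY]$, either the inner field has degree at least two and gives zero, or it is a vector field $Z^N$. In the latter case it gives a first integral, by invariance of $\V$, and the outer field gives zero.
\end{proof}

Let $T^{(k)}M$ be the vector bundle with fibres $(\mathfrak m_x/\mathfrak m_x^{k+1})^*$, where $\mathfrak m_x$ is the ideal of functions vanishing at $x$. Its elements are the differential operators at a point which have order at most $k$ and no constant term. Thus $T^{(1)}M=TM$. On $N=FM\times_MT^{(k)}M$ there is the \emph{tautological} lift of functions, $\ell f(z,\mu)=\mu(f)$.

\begin{theorem}
Let $F$ be a natural bundle of order $r$ and let $k\ge1$. The following conditions are equivalent:
\begin{enumerate}
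\item the tautological lift extends to a Schouten lift to $FM\times_MT^{(k)}M$;
\item the tautological lift is admissible;
\item $Z^F$ vanishes on $F_xM$ whenever $j_x^{k-1}Z=0$ and $j_x^{k-1}(\dv Z)=0$.
\end{enumerate}
They hold for every $F$ if $k\ge r+1$. The extension can be chosen natural in $M$.
\end{theorem}

In (3) the divergence may be taken in any chart, since $j_x^{k-1}Z=0$.

\begin{proof}
(1)$\Rightarrow$(2) is Proposition 1.1.

(2)$\Rightarrow$(3). Use coordinates centred at $x$, so that $\ell f=\sum_{1\le|\alpha|\le k}\mu_\alpha\partial^\alpha f$. If $f\in\mathfrak m_x^{k+1}$, then $d(\ell f)=0$ at all points $(z,0)$ over $x$. Hence $(\Lambda_f)^F$ vanishes on $F_xM$. Taking $f=\xi^{k+1}$ with $\xi$ linear, we see that this holds for all fields $g\,\xi^kw$, where $g$ is a function and $w$ is a constant vector with $\xi(w)=0$.

The homogeneous polynomial vector fields of a given positive degree form the sum of two irreducible $GL(m)$-modules: the divergence-free fields and the multiples of the Euler field. The fields $\xi^kw$ therefore span the divergence-free part in degree $k$. The fields $\eta\,\xi^kw$, with $\eta$ linear, span everything in degree $k+1$, because their span contains the divergence-free part and a field with nonzero divergence. Multiplying by polynomials gives all higher degrees. As $F$ has finite order, (3) follows.

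(3)$\Rightarrow$(1). Apply Theorem 2.1 to the bundle $\V$ tangent to the fibres of $N\to FM$. Condition (a) is clear, and $d(\ell f)$ vanishes on $\V$ at a point over $x$ exactly when $f-f(x)\in\mathfrak m_x^{k+1}$. In that case
\[
\Lambda_f=\Lambda^{ij}\partial_if\,\partial_j\qquad\text{and}\qquad\dv\Lambda_f=\partial_j\Lambda^{ij}\,\partial_if
\]
have zero $(k-1)$-jets at $x$, so (3) gives (b). Naturality follows from the uniqueness in Theorem 2.1. Finally, (3) is automatic if $k-1\ge r$.
\end{proof}

For $FM=M$ and $k=1$ this is the lift $\dt$, and we recover \cite[Theorem 2.5]{GU}. In general, a Poisson structure $\Lambda$ on $M$ is lifted to the Poisson bracket
\[
\{\ell f,\ell g\}=\ell\{f,g\},\qquad\{\ell f,h\}=(\Lambda_f)^Fh,\qquad\{h,h'\}=0,
\]
where $h,h'\in C^\infty(FM)$.

\section{Natural bundles of first order}

In this section $F$ is any natural bundle of order one, so that $GL(T_xM)$ acts on $F_xM$. We solve the existence problem for $F$ itself.

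By Proposition 1.2, a lift of functions has the form
\[
\ell f(y)=c(y)f(x)+\langle v(y),d_xf\rangle,\qquad y\in F_xM.
\]
Here $c=\ell(1)$ satisfies $Z^Fc=0$, and $v\colon FM\to TM$ is a smooth map over $M$ which relates $Z^F$ to the complete lift $Z^T$. Conversely, every such pair $(c,v)$ defines a lift of functions. Over a chart we have $F\R^m=\R^m\times S$ and
\begin{equation}\label{first}
Z^F=Z^i\partial_i+\partial_iZ^j\,\zeta^i_j,
\end{equation}
where $\zeta^i_j$ are the fundamental vector fields of $GL(m)$ on $S$. Both $c$ and $v=(v^1,\dots,v^m)$ are functions on $S$, and $v$ is equivariant under the identity component of $GL(m)$.

\begin{proposition}
Suppose that each $y\in F_xM$ has the same stabilizer in $SL(T_xM)$ as $v(y)$. Then on each component of $FM$ the map $v$ is either zero or a submersion.
\end{proposition}

\begin{proof}
The set where $v$ is not a submersion is closed. It suffices to show that $v$ vanishes near each of its points $y$, and we may work on $S$. Since $SL(m)$ is transitive on $\R^m\setminus\{0\}$, we have $v(y)=0$. So $y$ is fixed by $SL(m)$. The equivariant map $d_yv\colon T_yS\to\R^m$ is not onto, hence it is zero.

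Suppose that $SL(m)$ acts nontrivially on $T_yS$. Then $H=\operatorname{diag}(m-1,-1,\dots,-1)$ acts there by a nonzero diagonalizable operator of trace zero. The flow $e^{tH}$ thus has a local strong unstable manifold $W$ of positive dimension at $y$, tangent to the sum of the positive eigenspaces (\cite{HPS}). For $z\in W$ we have $e^{-tH}v(z)\to0$ as $t\to+\infty$, so $v(z)\in\R e_1$. Hence $W$, and therefore $T_yW$, is fixed pointwise by the stabilizer of $e_1$.

This stabilizer contains $SL(m-1)$ and the upper unitriangular matrices. An eigenvector of $H$ in $T_yW$ is therefore a highest weight vector whose weight is a positive integer multiple of the weight of $e_1$. Its eigenvalue is at least $m-1$. It follows that the distance from $e^{-tH}z$ to $y$ is $O(e^{-2(m-1)t/3})$. As $d_yv=0$,
\[
e^{-(m-1)t}|v(z)|=|v(e^{-tH}z)|=O(e^{-4(m-1)t/3}).
\]
So $v(z)=0$. Then $z$ is a fixed point and $z=y$, contrary to $\dim W>0$.

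The action on $T_yS$ is thus trivial. Using the exponential map of an invariant metric, we see that the compact group $SO(m)$ acts trivially near $y$. It fixes no nonzero vector in $\R^m$, so $v=0$ near $y$.
\end{proof}

\begin{theorem}
For a lift of functions $\ell$ to a natural bundle of first order, given by $(c,v)$, the following conditions are equivalent:
\begin{enumerate}
\item $\ell$ extends to a Schouten lift;
\item $\ell$ is admissible;
\item each $y\in F_xM$ has the same stabilizer in $SL(T_xM)$ as $v(y)$, and $c$ has no zero in the interior of $\{v=0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is Proposition 1.1.

(2)$\Rightarrow$(3). Take coordinates centred at $x$ and a linear function $\xi$ with $\xi(v(y))=0$. The function $\ell(\xi^2)=c\,\xi^2+2\xi\cdot\xi(v)$ has zero differential at $y$. So $(\xi w)^F(y)=0$ for every constant $w$ with $\xi(w)=0$. The endomorphisms $\xi\otimes w$ obtained in this way span the Lie algebra of the stabilizer of $v(y)$ in $SL(m)$. That group is connected, hence it fixes $y$. The opposite inclusion follows from the equivariance of $v$.

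If $v=0$ near $y$ and $c(y)=0$, then $d_y(\ell x^1)=0$. But $\Lambda_{x^1}=\partial_2$ for $\Lambda=\partial_1\wedge\partial_2$, which contradicts (2).

(3)$\Rightarrow$(1). By Proposition 3.1, $FM$ is a disjoint union of two open sets, with $v$ a submersion on one and $v=0$ on the other. We treat them separately.

Let $v$ be a submersion. For each $j$ choose $i\ne j$. By (3), $\zeta^i_j$ vanishes on the hypersurface $v^i=0$, so $\eta_j=\zeta^i_j/v^i$ extends smoothly across it. We have $\eta_jv^k=\delta^k_j$ and $\eta_jc=0$. On the dense open set $v\ne0$ the orbits of $SL(T_xM)$ have dimension $m$, and the $\eta_j$ span their tangent spaces. These tangent spaces therefore extend uniquely to a subbundle $\V$ of rank $m$. By continuity, $\V$ is involutive, invariant under all $Z^F$, and contains the fundamental fields of $\mathfrak{sl}(T_xM)$.

Since $\eta_j(\ell f)=\partial_jf$, condition (a) of Theorem 2.1 holds. If $d_y(\ell f)$ vanishes on $\V_y$, then $d_xf=0$. So $\Lambda_f$ vanishes at $x$ and its linear part is traceless, which gives (b). Theorem 2.1 provides the lift.

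Now let $v=0$. Then $SL(m)$ acts trivially, and \eqref{first} reads $Z^F=Z+(\dv Z)\tau$, where $\tau$ is the fundamental field of $\frac1m\,\mathrm{id}$. Fix a positive density $\nu$ on $M$ and let $\Delta\colon\X^p(M)\to\X^{p-1}(M)$ be its divergence operator. By \cite{Ko},
\[
\Delta[X,Y]=[\Delta X,Y]+(-1)^{p-1}[X,\Delta Y].
\]
The map $Z\mapsto Z^h=Z^F-(\Delta Z)\tau$ is $C^\infty(M)$-linear, so it extends multiplicatively to multivector fields. Put
\begin{equation}\label{dens}
LX=c^{1-p}\bigl(X^h+\tau\wedge(\Delta X)^h\bigr),\qquad X\in\X^p(M).
\end{equation}
In a chart where $\nu$ is the standard density, $X^h=X$, while $\tau$ and $c$ live on $S$ and $\tau c=0$. There
\[
[X+\tau\wedge\Delta X,\ Y+\tau\wedge\Delta Y]=[X,Y]+\tau\wedge\bigl([\Delta X,Y]+(-1)^{p-1}[X,\Delta Y]\bigr).
\]
The factors $c^{1-p}$ and $c^{1-q}$ behave as constants, with product $c^{1-(p+q-1)}$. Hence $L$ is a Schouten lift extending $\ell$.
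\end{proof}

For a Poisson structure, the correction term in \eqref{dens} is built from the modular vector field of \cite{Ko,We2}.

\begin{theorem}
If $m\ge4$, the extension in Theorem 3.2 is unique.
\end{theorem}

\begin{proof}
Let $D$ be the difference of two extensions, restricted to a chart. It is equivariant and $(D\Lambda)_{\ell f}=0$ for bivector fields $\Lambda$. Thus $D\Lambda(y)\in\bigwedge^2K_y$, where $K_y=\bigcap_f\ker d_y(\ell f)$.

Let $y$ lie in the dense set where $v(y)\ne0$ or $v=0$ near $y$. We have
\[
d(\ell f)=f\,dc+(c\,\partial_jf+v^i\partial_i\partial_jf)\,dx^j+\partial_if\,dv^i.
\]
In both cases these covectors span a space containing all $dx^j$ and $dv^i$ at $y$; in the second case we use $c(y)\neq0$. So $K_y$ is tangent to the level set $\Sigma$ of $v$ in $F_xM$, which is a submanifold near $y$.

After an affine change of coordinates, $x=0$ and $v(y)\in\R e_1$. Given $i\ne j$, choose $k\notin\{1,i,j\}$ and put $Z=x^k\partial_i$. By (3), $Z^F$ vanishes on $\Sigma$, so its linearization at $y$ kills $K_y$. Therefore
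\[
D(\partial_i\wedge\partial_j)(y)=-[Z^F,D(\partial_k\wedge\partial_j)](y)=0.
\]
So $D$ vanishes on constant bivector fields. By the first equality in \eqref{gen} it vanishes on all bivector fields, and by the second, inductively, in all degrees.
\end{proof}

\begin{corollary}
Let $FM$ be the vector bundle associated with a representation $V$ of $GL(m)$, and let $V_0$ be the subspace of $SL(m)$-invariants. If $FM$ carries a Schouten lift, then $V=V_0$ or $V\cong\R^m\oplus V_0$ as a $\mathfrak{gl}(m)$-module. For orientable $M$ the converse holds.
\end{corollary}

\begin{proof}
By Theorem 3.2, $v\colon V\to\R^m$ vanishes exactly on $V_0$. If $V\ne V_0$, it is a submersion. Then $d_0v$ is a surjective map of $\mathfrak{gl}(m)$-modules with kernel $V_0$. It identifies the sum of the nontrivial $\mathfrak{sl}(m)$-isotypic components with $\R^m$. For the converse take $c=1$, and let $v$ be zero or the projection onto $\R^m$.
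\end{proof}

In particular, there is no Schouten lift to $T^*M$, $TM\oplus TM$, $TM\oplus T^*M$, or $\bigotimes^kTM$ with $k\ge2$.

\section{Schouten lifts to Weil bundles}

We recall the known lifts to Weil bundles and prove that no other Schouten lifts exist.

Let $A=\R\oplus\mathfrak n$ be a Weil algebra with nilpotent ideal $\mathfrak n$. A function $f$ on $M$ has an $A$-valued prolongation $f^A$ to $T^AM$, and the complete lift satisfies $Z^A(f^A)=(Zf)^A$. We have $T^A\R^m=A^m$, with coordinates $u^i=(x^i)^A$, and $df^A=(\partial_if)^Adu^i$. A $p$-vector field on $T^AM$, evaluated on $p$ functions with values in $A$, gives a function with values in $A^{\otimes p}$.

Call $\theta\in A^{\otimes p}$ \emph{balanced} if it is symmetric and multiplication by any $a\in A$ gives the same result $a\cdot\theta$ in each of the $p$ factors. For such $\theta$ there is a natural lift $X\mapsto X^\theta$ with
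\[
X^\theta(f_1^A,\dots,f_p^A)=X(f_1,\dots,f_p)^A\cdot\theta.
\]
Indeed, one defines $X^\theta$ by this formula on coordinate functions, and the chain rule gives it for all functions. Such lifts are studied in \cite{De1,De2}.

A \emph{Frobenius form} is a covector $\lambda\in A^*$ for which the bilinear form $\lambda(ab)$ is nondegenerate. Identifying $A$ with $A^*$ by this form, we turn $\lambda(a_1\cdots a_p)$ into a balanced tensor $\theta_p$. Put $L_\lambda f=\lambda(f^A)$ and $L_\lambda X=X^{\theta_p}$. Then
\[
L_\lambda X\bigl(\lambda(a_1f_1^A),\dots,\lambda(a_pf_p^A)\bigr)=\lambda\bigl(a_1\cdots a_p\,X(f_1,\dots,f_p)^A\bigr),
\]
and \eqref{NR} shows that $L_\lambda$ is a Schouten lift. This is Shurygin's complete lift \cite{Sh}.

\begin{theorem}
Every Schouten lift to $T^AM$ equals $L_\lambda$ for a unique Frobenius form $\lambda$. In particular, a Schouten lift exists if and only if $A$ is a Frobenius algebra.
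\end{theorem}

\begin{proof}
Let $L$ be a Schouten lift, restricted to a chart $\R^m$. The Euler field $x^i\partial_i$ lifts to the Euler field of the vector space $A^m$. So $Lx^1$ is smooth and homogeneous of degree one, hence linear. It is killed by $(x^j\partial_j)^A$ for each fixed $j\ne1$, so $Lx^1=\lambda(u^1)$ for some $\lambda\in A^*$. Consequently
\[
Lf=(f\partial_1)^A(Lx^1)=\lambda(f^A).
\]
This formula over any open set determines $\lambda$. As $M$ is connected, $\lambda$ is the same for all charts.

The differential of $L\bigl((x^i)^2/2\bigr)$ at a point with $u^i=a$ is $\lambda(a\,du^i)$. Suppose that $\lambda(aA)=0$. Admissibility, applied to $f=(x^1)^2/2$ and $\Lambda=\partial_1\wedge\partial_2$, shows that $(x^1\partial_2)^A$ vanishes where $u^1=a$. This means $a=0$. So $\lambda$ is a Frobenius form, and the covectors $\lambda(a\,du^i)$ span $(A^m)^*$.

Let $p\ge2$ and assume that $L=L_\lambda$ in degree $p-1$. If $X$ is a constant $p$-vector field, then equivariance under the Euler field shows that $LX-L_\lambda X$ has coefficients homogeneous of degree zero. They are therefore constant. By the induction hypothesis, the contraction of $LX-L_\lambda X$ with every $d(Lf)$ vanishes at every point. Being constant, it is annihilated by all $\lambda(a\,du^i)$, and so it is zero. By \eqref{gen}, $L=L_\lambda$ in degree $p$.
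\end{proof}

\section{Lifts of Poisson structures to Weil bundles}

One may wish to lift only Poisson structures. They do not form a vector space, so the classification of linear operators in \cite{De1} does not apply. In this section we determine all such lifts.

\begin{definition}
A \emph{natural lift of Poisson structures} to $T^A$ assigns to each $m$-dimensional Poisson manifold $(M,\Lambda)$ a smooth bivector field $P(\Lambda)$ on $T^AM$, so that $P(\varphi^*\Lambda)=(T^A\varphi)^*P(\Lambda)$ for all open embeddings $\varphi$.
\end{definition}

Nothing else is assumed about the dependence on $\Lambda$, not even the regularity which is part of the definition of natural operators in \cite{KMS}.

A derivation $D\in\Der A$ defines a natural vector field $D^M$ on $T^AM$ by $D^M(f^A)=D\circ f^A$. We extend $D\mapsto D^M$ multiplicatively to $\bigwedge^p\Der A\subset(\Der A)^{\otimes p}$. Thus $\rho^M(u^i,u^j)=\rho(u^i\otimes u^j)$ for $\rho\in\bigwedge^2\Der A$.

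\begin{theorem}
The natural lifts of Poisson structures to $T^A$ are exactly
\[
P(\Lambda)=\Lambda^\theta+\rho^M,
\]
where $\theta\in A\otimes A$ is balanced and $\rho\in\bigwedge^2\Der A$. The pair $(\theta,\rho)$ is unique.
\end{theorem}

\begin{proof}
These lifts are natural, and $(\theta,\rho)$ is recovered from
\[
P(\partial_1\wedge\partial_2)(u^1,u^2)=\theta+\rho(u^1\otimes u^2).
\]
Conversely, let $P$ be a natural lift. For constant $\Lambda$ on $\R^m$, regard $P(\Lambda)$ as a smooth map $P_\Lambda\colon A^m\to\bigwedge^2(A^m)$. It is invariant under translations by $\R^m$.

\emph{Step 1: a substitute for continuity.} Choose $h\in C^\infty(\R)$ which vanishes on $(-\infty,0]$ and equals a constant $t_n>0$ near $1/n$ for each $n\geq1$. Then $t_n\to0$. Fix $I\subset\{1,\dots,m\}$, and let $g_t$ multiply the coordinates with indices in $I$ by $t$. We claim that
\begin{equation}\label{lim}
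P_{g_{t_n}\Lambda}\longrightarrow P_{g_0\Lambda}
\end{equation}
locally uniformly with all derivatives. Put $Z_i=h(x^i)\partial_i$ for $i\in I$, and $Z_i=\partial_i$ otherwise. These fields commute, so $\Pi=\frac12\Lambda^{ij}Z_i\wedge Z_j$ is Poisson. It equals $g_{t_n}\Lambda$ near $x_n=(1/n,\dots,1/n)$ and $g_0\Lambda$ near $-x_n$. Hence, for $w\in\mathfrak n^m$,
\[
P_{g_{t_n}\Lambda}(w)=P(\Pi)(x_n+w),\qquad P_{g_0\Lambda}(w)=P(\Pi)(-x_n+w).
\]
The smoothness of the single field $P(\Pi)$ gives \eqref{lim}.

\emph{Step 2: homogeneity.} Naturality under homotheties gives $P_{t^2\Lambda}(tu)=t^2P_\Lambda(u)$ for $t\ne0$. Differentiate twice in $u$ and use \eqref{lim} with $I=\{1,\dots,m\}$:
\[
P_\Lambda''(u)=P''_{t_n^2\Lambda}(t_nu)\longrightarrow P_0''(0).
\]
Moreover, $P_\Lambda$ is even (take $t=-1$), and $P_0$ is homogeneous of degree two. Therefore $P_\Lambda=C_\Lambda+P_0$ with $C_\Lambda$ constant.

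\emph{Step 3: the field $P_0$} (cf. \cite{De3}). It is invariant under all $Z^A$. Invariance under diagonal linear fields shows that its component $P_0(u^1,u^2)$ is bilinear in $u^1,u^2$ and independent of the other coordinates. Write it as $\rho(u^1\otimes u^2)$, with $\rho\in\operatorname{End}A\otimes\operatorname{End}A$. Invariance under $(x^1)^2\partial_1$ gives
\[
\rho(a^2\otimes b)=2(a\otimes1)\,\rho(a\otimes b).
\]
By polarization, $\rho\in\Der A\otimes\operatorname{End}A$. Exchanging $x^1$ and $x^2$ shows that $\rho$ is skew, so $\rho\in\bigwedge^2\Der A$. The invariant field $P_0-\rho^M$ has zero $(1,2)$-component. Applying $(x^1\partial_2)^A$, we find that its $(1,1)$-component is zero as well. Permutations of the coordinates now give $P_0=\rho^M$.

\emph{Step 4: the constants.} Let $\Lambda_k=\sum_{i\le k}\partial_{2i-1}\wedge\partial_{2i}$, $k\ge1$. The invariants of $Sp(2k)\times GL(m-2k)$ in $\R^m\otimes\R^m$ are the multiples of $\Lambda_k$. Hence there is a symmetric $\theta^{(k)}\in A\otimes A$ such that
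\[
C_\Lambda(u^i,u^j)=\Lambda^{ij}\theta^{(k)}
\]
for $\Lambda=\Lambda_k$. By naturality the same holds for all constant $\Lambda$ of rank $2k$. Applying \eqref{lim} to $\Lambda_k$ with $I=\{3,\dots,m\}$, we obtain $\theta^{(k)}=\theta^{(1)}$. Call this tensor $\theta$.

The field $Z=(x^1)^2\partial_2$ preserves $\Lambda_1$, so $Z^A$ preserves $C=C_{\Lambda_1}$. Thus
\[
0=C\bigl((u^1)^2,u^2\bigr)+C\bigl(u^2,(u^1)^2\bigr)=2(u^1\otimes1-1\otimes u^1)\,\theta,
\]
and $\theta$ is balanced.

We have proved $P(\Lambda)=\Lambda^\theta+\rho^M$ for constant $\Lambda$. An arbitrary Poisson structure has locally constant rank on a dense open set, and near each point of this set it is constant in suitable coordinates (\cite{We1}). The equality holds over this set by naturality, and everywhere by continuity.
\end{proof}

We now decide when the lifted fields are Poisson. Derivations act on $\theta$ by $D\theta=(D\otimes1+1\otimes D)\theta$. Let $\mathfrak d_\theta$ be the Lie algebra of those with $D\theta=0$. In a basis of $\Der A$ write $\rho=\sum\rho^{\alpha\beta}D_\alpha\otimes D_\beta$, and put
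\[
s(a)=\sum\rho^{\alpha\beta}D_\alpha a\otimes D_\beta\theta\in A^{\otimes3}.
\]
By $[\rho,\rho]\in\bigwedge^3\Der A$ we denote the algebraic Schouten bracket.

\begin{theorem}
The field $\Lambda^\theta+\rho^M$ is Poisson for all $m$-dimensional Poisson manifolds $(M,\Lambda)$ if and only if
\begin{enumerate}
\item for $m\ge3$: $\ \rho\in\bigwedge^2\mathfrak d_\theta$ and $[\rho,\rho]=0$;
\item for $m=2$: $\ s(a)$ is totally symmetric and $[\rho,\rho](a\otimes a\otimes b)=0$, for all $a,b\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the density argument just used, it suffices to consider constant $\Lambda$. Then $\Lambda^\theta$ is constant. Evaluation on coordinates gives $[D^M,\Lambda^\theta]=-\Lambda^{D\theta}$ and $[D^M,D'^M]=-[D,D']^M$. Hence
\[
[\Lambda^\theta+\rho^M,\Lambda^\theta+\rho^M]=-2\sum\rho^{\alpha\beta}D_\alpha^M\wedge\Lambda^{D_\beta\theta}-[\rho,\rho]^M.
\]
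The two terms have degrees one and three in $u$, so they must vanish separately. Up to constant factors, their $(i,j,k)$-components are
\[
\Lambda^{jk}s_1(u^i)+\Lambda^{ki}s_2(u^j)+\Lambda^{ij}s_3(u^k)\qquad\text{and}\qquad[\rho,\rho](u^i\otimes u^j\otimes u^k),
\]
where $s_n$ is $s$ with its first factor moved to the $n$-th place.

If $m\ge3$, take $(i,j,k)=(1,2,3)$ and $\Lambda=\partial_2\wedge\partial_3$. This gives $s=0$ and $[\rho,\rho]=0$, and these equations make all components vanish. The equation $s=0$ says that $\rho\in\Der A\otimes\mathfrak d_\theta$, which for skew $\rho$ means $\rho\in\bigwedge^2\mathfrak d_\theta$. If $m=2$, the component $(1,1,2)$ gives the conditions in (2). The other components then vanish by symmetry or by taking $b=a$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item The natural lifts of Poisson structures to $TM$ are the linear combinations, with constant coefficients, of $\dt\Lambda$ and the vertical lift of $\Lambda$.
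\item Let $m$ be even. There is a natural lift of Poisson structures to $T^A$ which takes symplectic structures to symplectic structures if and only if $A$ is a Frobenius algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $A=\R[\varepsilon]/(\varepsilon^2)$ we have $\dim\Der A=1$, so $\rho=0$. The balanced tensors are spanned by $1\otimes\varepsilon+\varepsilon\otimes1$ and $\varepsilon\otimes\varepsilon$, which give the two lifts named.

(2) At points where all $u^i$ are real, $\rho^M$ vanishes. So $\theta$ must be nondegenerate. It is then an isomorphism of $A$-modules $A^*\to A$, and the preimage of $1$ is a Frobenius form. Conversely, $L_\lambda\Lambda$ is nondegenerate for symplectic $\Lambda$, because the matrix $\bigl((\Lambda^{ij})^A\bigr)$ is invertible over $A$.
\end{proof}

\section{Examples}

\subsection*{Example 1}
On $T^{(2)}\R^m$ use coordinates $(x^i,b^i,a^{ij})$, with $a^{ij}=a^{ji}$ and
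\begin{equation}\label{T2}
\ell f=b^i\partial_if+\tfrac12a^{ij}\partial_i\partial_jf.
\end{equation}
For constant $\Lambda$, the nonzero brackets of coordinates given by Theorem 2.2 are
\[
\{x^i,b^j\}=\Lambda^{ij},\qquad\{a^{ij},a^{kl}\}=\Lambda^{ik}a^{jl}+\Lambda^{jk}a^{il}+\Lambda^{il}a^{jk}+\Lambda^{jl}a^{ik}.
\]
So for symplectic $M$ the Poisson manifold $T^{(2)}M$ is locally the product of $TM$ and the dual of the symplectic Lie algebra.

\subsection*{Example 2}
Let $A=\R[\varepsilon_1,\varepsilon_2,\varepsilon_3]/(\varepsilon_1^2,\varepsilon_2^2,\varepsilon_3^2)$, so that $T^AM=TTTM$. Let $\theta$ correspond to the iterated tangent lift $\dt^3$. The commuting derivations $D_i=\varepsilon_i\,\partial/\partial\varepsilon_i$ satisfy $D_i\theta=\theta$. By Theorem 5.2,
\[
\dt^3\Lambda+t\,(D_1-D_2)^M\wedge(D_2-D_3)^M
\]
is Poisson for every Poisson structure $\Lambda$ and every $t\in\R$. For $t\ne0$ this lift is not linear.

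\subsection*{Example 3}
Let $F$ have order $r\ge1$ and carry a Schouten lift, and let $y\in F_xM$. If $f$ is homogeneous of degree $r+1$ in coordinates centred at $x$, then $Lf=0$ on $F_xM$. So $d_y(Lf)$ lies in a space of dimension $m$, while such polynomials form a space of larger dimension. By admissibility, $Z^F(y)=0$ for some nonzero homogeneous field $Z$ of degree $r$. This excludes the frame bundles of all positive orders and the bundle of linear connections.

\subsection*{Example 4}
Add to $T^{(2)}M$ fibre coordinates $\gamma^i$ with the transformation law
\[
\tilde\gamma^i=\frac{\partial\tilde x^i}{\partial x^j}\Bigl(\gamma^j+a^{jk}\,\partial_k\log\Bigl|\det\frac{\partial\tilde x}{\partial x}\Bigr|\Bigr).
\]
These are the upper connections of \cite{KV}. Since $a^{jk}$ is a tensor, the chain rule shows that we obtain a natural vector bundle $FM$ of order two. On it,
\begin{equation}\label{ex}
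\begin{gathered}
Z^Fx^i=Z^i,\qquad Z^Fb^i=\ell(Z^i),\qquad Z^Fa^{ij}=a^{kj}\partial_kZ^i+a^{ik}\partial_kZ^j,\\
Z^F\gamma^i=\gamma^j\partial_jZ^i+a^{ij}\partial_j(\dv Z).
\end{gathered}
\end{equation}

\begin{theorem}
Let $m\ge3$. The lift of functions \eqref{T2} to this bundle is admissible, but the bundle carries no Schouten lift.
\end{theorem}

\begin{proof}
Suppose that $d_y(\ell f)=0$. Then $f-f(x)\in\mathfrak m_x^3$ and $a^{ij}\partial_i\partial_j\partial_kf(x)=0$. For $Z=\Lambda_f$ it follows that $j^1_xZ=0$, $j_x^1(\dv Z)=0$ and $a^{ij}\partial_i\partial_jZ^k(x)=0$. By \eqref{ex}, $Z^F(y)=0$. So $\ell$ is admissible.

Suppose that $L$ is a Schouten lift and restrict it to a chart $\R^m$. Put $Z=\frac12(x^3)^2\partial_3$. Then
\[
Z^F\gamma^1=a^{13},\qquad Z^F\gamma^2=a^{23}.
\]
The Euler field gives weight one to $x,b,\gamma$ and weight two to $a$. As in the proof of Theorem 4.1, we conclude that $Lx^1=cx^1+\alpha b^1+\beta\gamma^1$ with constants $c,\alpha,\beta$. From $Z^F(Lx^1)=0$ we get $\beta=0$. Hence $Lf=(f\partial_1)^F(Lx^1)=cf+\alpha\,\ell f$. If $\alpha=0$, admissibility for $f=(x^1)^2$ would force $(x^1\partial_2)^F$ to vanish over the origin. So $\alpha\ne0$.

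Let $\Lambda=\partial_1\wedge\partial_2$, and let $y$ be a point with $x=0$, $b=0$, $a=0$ and $\gamma^3=1$. Then $Z^F(y)=0$, and $d_yL(x^ix^3)=\alpha\,da^{i3}$. Since $[Z,\Lambda]=0$, the field $Z^F$ preserves $L\Lambda$. At $y$ we therefore have
\begin{align*}
0=\alpha\,Z^F\bigl(L\Lambda(\gamma^1,\gamma^2)\bigr)
&=\alpha\,L\Lambda(a^{13},\gamma^2)-\alpha\,L\Lambda(a^{23},\gamma^1)\\
&=(\Lambda_{x^1x^3})^F\gamma^2-(\Lambda_{x^2x^3})^F\gamma^1\\
&=(x^3\partial_2)^F\gamma^2+(x^3\partial_1)^F\gamma^1=2\gamma^3=2,
\end{align*}
a contradiction.
\end{proof}

\section{Conclusions}

The theorem that $\dt$ preserves the Schouten bracket is the case of order zero of a statement valid for all natural bundles (Theorem 2.2). Without an additional factor $T^{(k)}M$, the existence of a Schouten lift is a strong restriction. We have described it exactly for bundles of first order (Theorem 3.2) and for Weil bundles (Theorem 4.1). For Weil bundles we have also listed all natural lifts of Poisson structures (Theorems 5.1 and 5.2).

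By Theorem 6.1, for $m\ge3$ the criterion of Theorem 3.2 does not extend to order two. We have not found a criterion valid for all natural bundles of higher order, and we have not decided whether Theorem 3.3 holds for $m=2,3$.

\end{document}
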